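\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newtheorem{exm}[thm]{Example}

\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tpow}[2]{#1^{\langle #2\rangle}}

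\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pert}{Pert}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\ded}{ded}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title{Stability functions and perturbations of metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We compute the \emph{stability function} of a stable continuous theory up to an arbitrary perturbation system, in a language $\cL$ of any size and at every $\lambda \geq |\cL|$.
  It is the sum of a constant and of a tree power of $\lambda$.
  The stability spectrum up to perturbation follows, and Ben Yaacov's transfer theorem for $\aleph_0$-stability up to perturbation is its simplest case.

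  We also treat unstable theories.
  We extend Keisler's classification of stability functions from countable classical theories to all classical theories, and, under a restriction on $\lambda$, to continuous theories up to perturbation.
\end{abstract}

\maketitle

\section*{Introduction}

The size of a type space in continuous logic is its density character, and this depends on the choice of a metric.
A perturbation system $\fp$ for a theory $T$ provides a metric $\tilde d_\fp$, in which two types are close if one can pass from a realisation of one to a realisation of the other by moving it a little and by slightly deforming the ambient structure.
The effect on the size of type spaces can be considerable.
For example, probability algebras with a generic automorphism are not superstable, but become $\aleph_0$-stable once the automorphism may be perturbed \cite{BB}.

Ben Yaacov \cite[Theorem~4.15]{BY08} showed that a countable theory which is $\fp$-$\aleph_0$-stable is $\fp$-$\lambda$-stable for all $\lambda$, and that this is equivalent to the existence of Cantor-Bendixson ranks.
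Let $f(\lambda)$ be the supremum of $\lambda$ and of the density characters of the spaces $(\tS_n(A),\tilde d_\fp)$ with $|A| \leq \lambda$.
The transfer theorem then says that $f$ is the identity as soon as $f(\aleph_0) = \aleph_0$.
Our aim is to determine $f$ without this hypothesis, and without assuming that the language is countable.

In the absence of perturbations, the \emph{fixed points} of $f$ are described by Shelah's stability spectrum theorem \cite[Chapter~III]{Sh90}.
A spectrum theorem for Banach space structures is due to Iovino, who also introduced the counting of types relative to a uniform structure \cite{Io94,Io99}.
For the standard metric in continuous logic see \cite{BY05,BY10}.
The \emph{values} of $f$ were determined for countable classical theories by Keisler \cite{Ke}, building on Shelah's work: $f(\lambda)$ is one of
\begin{gather}
  \label{eq:Six}
  \lambda, \qquad \lambda + 2^{\aleph_0}, \qquad \lambda^{\aleph_0}, \qquad
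  \ded\lambda, \qquad (\ded\lambda)^{\aleph_0}, \qquad 2^\lambda.
\end{gather}

Let $\tau = |\cL| + \aleph_0$.
Our main result, Theorem~\ref{thm:Stable}, is that for every stable $T$, every $\fp$ and every $\lambda \geq \tau$,
\begin{gather}
  \label{eq:Stable}
  f(\lambda) = f(\tau) + \tr_\kappa(\lambda).
\end{gather}
Here $\kappa \leq \tau^+$ is the local character of forking up to perturbation, and $\tr_\kappa(\lambda)$ is the supremum of the numbers of cofinal branches of trees with $\lambda$ nodes and height less than $\kappa$.
If $T$ has the independence property then $f(\lambda) = 2^\lambda$.
If $T$ is dependent and unstable, we show in Theorem~\ref{thm:Unstable} that
\begin{gather}
  \label{eq:Unstable}
  f(\lambda) = f(\tau) + (\ded\lambda)^{<\iota},
\end{gather}
where $\iota \leq \tau^+$ bounds the number of independent orders which survive perturbation.
For classical theories we prove \eqref{eq:Unstable} at every $\lambda \geq \tau$.
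For general continuous theories we prove it when $\nu^{\aleph_0} \leq \lambda$ for all infinite $\nu < \lambda$, and at other cardinals we only obtain bounds.
No such restriction applies to \eqref{eq:Stable}.

All the results are theorems of ZFC.
As far as we know, in this generality \eqref{eq:Stable} and \eqref{eq:Unstable} are new even for classical theories with no perturbation.
The delicate range is $\tau < \lambda < 2^\tau$.
Below $2^\tau$ the familiar upper bound $\lambda^{<\kappa}$ need not be attained, and we replace it using pcf theory.

In Section~\ref{sec:Metrics} we describe $\tilde d_\fp$ by means of formulae, which is the only use we make of the perturbation system.
In Section~\ref{sec:Trees}, which is purely set-theoretic, we bound covering numbers by tree powers.
Stable theories are treated in Section~\ref{sec:Stable} and unstable ones in Section~\ref{sec:Unstable}.
We use freely the basic theory of continuous logic and of forking in stable theories, for which see \cite{BU,BY10}.

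\section{Perturbation metrics and formulae}
\label{sec:Metrics}

\begin{conv}
  Throughout, $T$ is a complete continuous theory in a language $\cL$, $\tau = |\cL| + \aleph_0$, and $\fp$ is a perturbation system for $T$ in the sense of \cite[Section~4]{BY08}.
  (For an incomplete theory, take suprema over the completions.)
  A \emph{formula} is a $[0,1]$-valued definable predicate in finitely many variables and without parameters.
  Letters $x,y,a,b$ may stand for finite tuples.

  The density character of a pseudometric space $X$ is denoted $\|X\|$.
  A subset of $X$ is \emph{$\eps$-separated} if its distinct points are at distance $> \eps$.
  For infinite $\mu$ we have $\|X\| \leq \mu$ if and only if, for every $\eps > 0$, all $\eps$-separated subsets have size at most $\mu$.
\end{conv}

The system $\fp$ associates to $r \geq 0$ and to models $M,N$ a set $\Pert_{\fp(r)}(M,N)$ of bijections.
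These sets increase with $r$, and an ultraproduct of $\fp(r)$-perturbations is a $\fp(r)$-perturbation \cite[Theorem~4.4]{BY08}.
For $p,q \in \tS_n(A)$, the distance $\tilde d_\fp(p,q)$ is the infimum of all $r$ for which there is an \emph{$r$-witness}.
By this we mean models $M,N$ of $T(A)$, realisations $a \in M^n$ of $p$ and $b \in N^n$ of $q$, and $h \in \Pert_{\fp(r)}(M,N)$ fixing $A$, such that
\begin{gather*}
  |d(c,a_i) - d(h(c),b_i)| \leq r \qquad \text{for all } c \in M,\ i < n.
\end{gather*}
(One may also code each $e \in A$ by the predicate $d(x,e)$ and require $h$ to preserve these predicates.
Everything below applies to that reading as well.)
We work with the truncated metric $\partial = \min(\tilde d_\fp,1)$.

\begin{dfn}
  The \emph{stability function} of $T$ up to $\fp$ is defined for $\lambda \geq \tau$ by
  \begin{gather*}
    f(\lambda) = \lambda + \sup\bigl\{ \|(\tS_n(A),\partial)\| \colon n < \omega,\ |A| \leq \lambda \bigr\}.
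  \end{gather*}
\end{dfn}

Thus $f$ is non-decreasing, $f(\lambda) \leq 2^\lambda$, and $T$ is $\fp$-$\lambda$-stable exactly when $f(\lambda) = \lambda$.

For a formula $\varphi(x,y)$ with $|x| = n$ and $|y| = m$, and for $p,q \in \tS_n(A)$, let
\begin{gather*}
  d_\varphi(p,q) = \sup_{b \in A^m} |\varphi(x,b)^p - \varphi(x,b)^q|.
\end{gather*}
Say that $\varphi$ is \emph{$\fp$-Lipschitz} if $d_\varphi \leq \partial$ on $\tS_n(A)$ for every $A$.
The description of perturbation metrics by families of formulae is the basis of Hanson's distortion systems \cite{Ha1,Ha2}.
We include a proof of the version we need.

\begin{lem}
  \label{lem:Lipschitz}
  Let $n < \omega$.
  \begin{enumerate}
  \item There is a set $\Delta_n$ of at most $\tau$ many $\fp$-Lipschitz formulae such that $\partial = \sup_{\varphi \in \Delta_n} d_\varphi$ on $\tS_n(A)$ for every $A$.
  \item For every formula $\psi(x,y)$ and every $A$, a $\partial$-dense subset of $\tS_n(A)$ is $d_\psi$-dense.
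  \end{enumerate}
\end{lem}
\begin{proof}
  We first observe that
  \begin{gather}
    \label{eq:FiniteChar}
    \partial(p,q) = \sup\bigl\{ \partial(p\rest_B,q\rest_B) \colon B \subseteq A \text{ finite} \bigr\}.
  \end{gather}
  Indeed, an $r$-witness over $A$ is one over every $B$.
  Conversely, given an $r$-witness over each finite $B$, their ultraproduct along an ultrafilter containing all the sets $\{B \colon B \supseteq B_0\}$ is an $r$-witness over $A$.

  Fix $m$, and let $s(x,y), s'(x,y) \in \tS_{n+m}(T)$.
  If $s$ and $s'$ have the same restriction to $y$, realised by $b$, let $D(s,s') = \partial(s(x,b),s'(x,b))$.
  Otherwise let $D(s,s') = 1$.
  This is a metric.
  It is lower semi-continuous: if $(s_i,s'_i) \to (s,s')$ along an ultrafilter and $D(s_i,s_i') < r < 1$ for all $i$, then $s$ and $s'$ agree on $y$, and an ultraproduct of $r$-witnesses shows that $D(s,s') \leq r$.
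  Hence $(\tS_{n+m}(T),D)$ is a compact topometric space.

  By Urysohn's Lemma for topometric spaces \cite[Theorem~1.6]{BY13}, whenever $0 < r < D(s,s')$ there is a continuous $1$-Lipschitz function into $[0,r]$ which sends $s$ to $0$ and $s'$ to $r$.
  By \eqref{eq:FiniteChar}, such functions are $\fp$-Lipschitz formulae, and, letting $m$ vary, $\partial$ is the supremum of the associated $d_\varphi$.
  The space of formulae has uniform density character at most $\tau$, so we may take for $\Delta_n$ a uniformly dense set of $\fp$-Lipschitz formulae.

  For the second item, fix $\eps > 0$.
  The closed sets of pairs $(s,s')$ with $D(s,s') \leq \delta$ and $|\psi^s - \psi^{s'}| \geq \eps$, for $\delta > 0$, have empty intersection, so one of them is empty.
  For this $\delta$, $\partial(p,q) \leq \delta$ implies $d_\psi(p,q) \leq \eps$.
\end{proof}

\begin{rmk}
  It is stated in \cite[Lemma~4.13]{BY08} that the restriction maps $\tS_n(B) \to \tS_n(A)$ are precise for $\tilde d_\fp$, so that distances can be lifted at any given point.
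  This fails in general, and we shall not use it.
  Consider the classical theory of independent unary predicates $P_i$, $i < \omega$, and let a $\fp(r)$-perturbation be a bijection which preserves $P_i$ whenever $2^{-i} > r$.
  If $q \in \tS_1(\emptyset)$ differs from $\tp(b)$ exactly at $P_i$ then $\partial(\tp(b),q) \leq 2^{-i}$.
  Yet every extension of $q$ to $\{b\}$ is at distance $1$ from $\tp(b/b)$.
  The conclusion of \cite[Theorem~4.15]{BY08} is unaffected, as the next result shows.
\end{rmk}

\begin{prp}
  \label{prp:CB}
  If all the spaces $(\tS_n(A),\partial)$ are CB-analysable then $f(\lambda) = \lambda$ for all $\lambda \geq \tau$.
  Otherwise $f(\tau) \geq 2^{\aleph_0}$.
\end{prp}
\begin{proof}
  The density character of a CB-analysable space is at most its weight \cite[Proposition~3.19]{BY08}, whence the first assertion.
  If $\tS_n(A)$ is not CB-analysable then by \cite[Proposition~3.17]{BY08} there are $\eps > 0$ and non-empty compact sets $F_s$, $s \in 2^{<\omega}$, decreasing along branches, with $\partial(F_{s0},F_{s1}) > \eps$.
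  By Lemma~\ref{lem:Lipschitz} and compactness of $F_{s0} \times F_{s1}$, finitely many instances of formulae in $\Delta_n$ witness that $\partial(p,q) > \eps$ for all $(p,q)$ in this product.
  Choosing a type along each branch and restricting to the countably many parameters involved, we get an $\eps$-separated set of size $2^{\aleph_0}$.
\end{proof}

\section{Trees and covering numbers}
\label{sec:Trees}

\subsection{Tree powers}

\begin{dfn}
  Let $\lambda$ and $\kappa$ be infinite cardinals and $\sigma$ an infinite regular cardinal.
  A \emph{$(\lambda,\sigma)$-tree} is a set $F$ of sequences of length $\sigma$ which have, altogether, at most $\lambda$ proper initial segments.
  These initial segments are the \emph{nodes} of $F$.
  We let
  \begin{align*}
    \tpow{\lambda}{\sigma} & = \sup\{ |F| \colon F \text{ is a $(\lambda,\sigma)$-tree} \}, \\
    \tr_\kappa(\lambda) & = \lambda + \sup\{ \tpow{\lambda}{\sigma} \colon \sigma < \kappa \text{ infinite and regular} \}.
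  \end{align*}
  For a linear order $I$ let $\cut(I)$ be the number of its initial segments, and let $\ded\lambda = \sup\{\cut(I) \colon |I| \leq \lambda\}$.
\end{dfn}

Thus $\tr_{\aleph_0}(\lambda) = \lambda$ and $\tr_{\aleph_1}(\lambda) = \tpow{\lambda}{\omega} = \lambda^{\aleph_0}$.
Ordering the nodes lexicographically we see that $\tr_\kappa(\lambda) \leq \ded\lambda$.
We also have
\begin{gather}
  \label{eq:FixedPoint}
  \tr_\kappa(\lambda) = \lambda \quad \Longleftrightarrow \quad \lambda^{<\kappa} = \lambda.
\end{gather}
For one direction, $\tpow{\lambda}{\sigma} \leq \lambda^\sigma$.
For the other, the least $\sigma$ with $\lambda^\sigma > \lambda$ is regular, and the set of all maps $\sigma \to \lambda$ is then a $(\lambda,\sigma)$-tree.

\subsection{A bound on covering numbers}

As usual, $\cf [\lambda]^{\leq\theta}$ is the least size of a family of subsets of $\lambda$ of size at most $\theta$ which is cofinal among these under inclusion.
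We shall bound it by a tree power.
The ingredients all come from Shelah's pcf theory.
For closely related connections between tree powers and pcf see \cite[Section~2]{Sh00} and \cite{CS}.

For a set $\fa$ of regular cardinals, $\pcf\fa$ is the set of cofinalities of its ultraproducts $\prod\fa/U$.
Fix an infinite cardinal $\theta$, and let $\Sigma$ be the class of cardinals $\nu$ with $\cf\nu \leq \theta < \nu$.
For $\nu \in \Sigma$, $\pp_\theta(\nu)$ is the supremum of $\cf(\prod\fa/U)$, where $\fa$ is a cofinal subset of $\nu$ consisting of at most $\theta$ regular cardinals and $U$ is an ultrafilter on $\fa$ containing no bounded set.

Given a regular $\mu$ and a sufficiently large regular $\chi$, a structure $N \preceq (H(\chi),\in,<^*)$, where $<^*$ is a fixed well-ordering, is \emph{$\mu$-presentable over $z$} if it is the union of a continuous increasing chain $(N_i)_{i<\mu}$ of elementary substructures of size $\mu$, with $(\mu+1) \cup \{z\} \subseteq N_0$ and $(N_j)_{j \leq i} \in N_{i+1}$.
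We write $\mathrm{Ch}_N(\xi) = \sup(N \cap \xi)$.

\begin{fct}
  \label{fct:pcf}
  Let $\fa$ be a non-empty set of infinite regular cardinals, $|\fa| < \min\fa$.
  \begin{enumerate}
  \item The set $\pcf\fa$ has a greatest element, equal to the cofinality $\cf\prod\fa$ of the pointwise order.
  \item Let $\mu$ be regular and uncountable, $|\fa| < \mu < \min\fa$.
    As $N$ varies over the structures which are $\mu$-presentable over $\fa$, there are at most $\max\pcf\fa$ distinct functions $\mathrm{Ch}_N\rest_\fa \in \prod\fa$.
  \item If $\nu < \nu'$ are in $\Sigma$ and $\nu' \leq \pp_\theta(\nu)$ then $\pp_\theta(\nu') \leq \pp_\theta(\nu)$.
  \end{enumerate}
\end{fct}

For the first two items see \cite[II, \S3]{Sh94} or \cite[Sections~4 and~5]{AM}.
The third, inverse monotonicity, is \cite[II.2.3]{Sh94}.

Let $\fa$ be a non-empty set of at most $\theta$ regular cardinals above $\theta$, and let $U$ be a non-principal ultrafilter on $\fa$.
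If $\nu$ is least such that $\fa \cap (\nu+1) \in U$, then $U$ concentrates on $\fa \cap \nu$ and on no bounded subset of $\nu$, so $\nu \in \Sigma$.
By the first item we deduce that
\begin{gather}
  \label{eq:pp}
  \cf{\textstyle\prod}\fa \in \fa, \quad \text{or} \quad
  \cf{\textstyle\prod}\fa \leq \pp_\theta(\nu) \text{ for some } \nu \in \Sigma,\ \nu \leq \sup\fa.
\end{gather}

The following is an easy case of Shelah's cov vs.\ pp theorem \cite[II.5.4]{Sh94}.

\begin{lem}
  \label{lem:CountableCover}
  Let $\rho \geq \theta$ be a cardinal such that $\pp_\theta(\nu) \leq \rho$ for all $\nu \in \Sigma$ with $\nu \leq \rho$.
  Then there is $\cP \subseteq [\rho]^{\leq\theta}$, of size at most $\rho$, such that every member of $[\rho]^{\leq\theta}$ is covered by countably many members of $\cP$.
  In particular $\cf[\rho]^{\leq\theta} \leq \rho^{\aleph_0}$.
\end{lem}
\begin{proof}
  We may work in $\rho+1$.
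  For each limit ordinal $\gamma \leq \rho$ fix an increasing cofinal map $e_\gamma\colon \cf\gamma \to \gamma$.
  Let $\cl(Y)$ be the closure of $Y \cup \theta \cup \{\rho\}$ under predecessor, cofinality, and the partial maps
  \begin{gather*}
    (\gamma,i) \mapsto e_\gamma(i), \qquad (\gamma,\beta) \mapsto \min\{i \colon e_\gamma(i) \geq \beta\}.
  \end{gather*}
  For $P \subseteq \rho+1$ of size $\theta$ let $\fa_P$ be the set of regular cardinals in $P$ above $\theta$.
  By \eqref{eq:pp} there is a cofinal $G_P \subseteq \prod\fa_P$ of size at most $\rho$.
  Let $\cP$ be the least family which contains $\cl(\emptyset)$, and contains $\cl(P \cup \ran g)$ whenever $P \in \cP$ and $g \in G_P$.
  Then $|\cP| \leq \rho$.

  Given $Y$ of size at most $\theta$, start with $P_0 = \cl(\emptyset)$.
  Given $P_k$, let $Y_k = \cl(Y \cup P_k)$, choose $g_k \in G_{P_k}$ with $g_k(\xi) \geq \sup(Y_k \cap \xi)$ for all $\xi \in \fa_{P_k}$, and let $P_{k+1} = \cl(P_k \cup \ran g_k)$.
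  We claim that $P = \bigcup P_k$ is equal to $Y' = \bigcup Y_k$.

  If not, let $\beta \in Y' \setminus P$, and let $\gamma$ be the least member of $P$ above $\beta$.
  Then $\gamma$ is a limit ordinal, $\xi = \cf\gamma \in P$, and the least $i$ with $e_\gamma(i) \geq \beta$ belongs to $Y'$.
  There is $j \in P$ with $i \leq j < \xi$: take $j = i$ if $\xi \leq \theta$, and $j = g_k(\xi)$ for large $k$ otherwise.
  Now $e_\gamma(j) \in P$ and $\beta \leq e_\gamma(j) < \gamma$, which is absurd.
\end{proof}

Passing from countable covers to single ones costs a power $\aleph_0$.
The point of the next proof is that trees of uncountable height absorb this cost.

\begin{thm}
  \label{thm:Cover}
  For all infinite cardinals $\theta \leq \lambda$ we have
  \begin{gather*}
    \cf[\lambda]^{\leq\theta} \leq \tr_{\theta^+}(\lambda) \leq \ded\lambda.
  \end{gather*}
\end{thm}
\begin{proof}
  Notice that $\lambda^{\aleph_0} \leq \tr_{\theta^+}(\lambda)$, so if Lemma~\ref{lem:CountableCover} applies to $\lambda$ we are done.
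  Otherwise let $\nu \in \Sigma$ be least such that $\pp_\theta(\nu) > \lambda$.
  Then $\nu \leq \lambda$.
  Put $\rho = \pp_\theta(\nu)$, $\sigma = \cf\nu$ and $\mu = \tpow{\lambda}{\sigma}$, so $\mu \leq \tr_{\theta^+}(\lambda)$.

  Let $\nu' \in \Sigma$.
  If $\nu' < \nu$ then $\pp_\theta(\nu') < \nu$, by inverse monotonicity and the minimality of $\nu$.
  If $\nu \leq \nu' \leq \rho$ then $\pp_\theta(\nu') \leq \rho$, by inverse monotonicity again.
  So Lemma~\ref{lem:CountableCover} applies to $\rho$, providing a family $\cP$, and
  \begin{gather*}
    \cf[\lambda]^{\leq\theta} \leq \cf[\rho]^{\leq\theta} \leq \rho^{\aleph_0}.
  \end{gather*}
  If $\rho \leq \lambda^{\aleph_0}$ this suffices, so we assume that $\lambda^{\aleph_0} < \rho$.
  It is enough to show that $\rho \leq \mu$ and that $\mu^{\aleph_0} = \mu$.

  Let $\fa$ and $U$ be as in the definition of $\pp_\theta(\nu)$.
  Removing a bounded set, we may assume that $\min\fa > \theta^+$.
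  Write $\fa$ as the increasing union of non-empty sets $\fa_i$, $i < \sigma$, each bounded in $\nu$.
  By \eqref{eq:pp}, $\max\pcf\fa_i < \nu$.
  Let $F$ consist of all sequences $(\mathrm{Ch}_N\rest_{\fa_i})_{i<\sigma}$, where $N$ is $\theta^+$-presentable over $(\fa_i)_{i<\sigma}$, and therefore over each $\fa_i$.
  A node of length $i$ is determined by $\mathrm{Ch}_N\rest_{\fa_i}$, so $F$ is a $(\lambda,\sigma)$-tree by Fact~\ref{fct:pcf}(ii).
  Every member of $\prod\fa$ belongs to some such $N$, and is then dominated by $\mathrm{Ch}_N\rest_\fa$.
  Hence $\cf(\prod\fa/U) \leq |F| \leq \mu$.
  This shows that $\rho \leq \mu$.
  In particular $\mu > \lambda^{\aleph_0}$, so $\sigma$ is uncountable.

  Now let $F$ be any $(\lambda,\sigma)$-tree, and view each member of $F^\omega$ as a sequence of length $\sigma$ whose entries are $\omega$-tuples.
  Then $F^\omega$ has at most $\lambda^{\aleph_0}$ nodes, which we identify with ordinals below $\rho$.
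  For $P \in \cP$ let $F_P$ consist of those members of $F^\omega$ which have cofinally many initial segments in $P$.
  Every node of $F_P$ is an initial segment of a member of $P$, so $F_P$ is a $(\lambda,\sigma)$-tree and $|F_P| \leq \mu$.
  The proper initial segments of a given member of $F^\omega$ are covered by countably many members of $\cP$.
  As $\sigma$ is regular and uncountable, one of these contains cofinally many of them.
  Thus $F^\omega = \bigcup_{P \in \cP} F_P$, and $|F|^{\aleph_0} \leq \rho\cdot\mu = \mu$.

  A countable union of $(\lambda,\sigma)$-trees is again one.
  So if $\cf\mu = \omega$ then some such tree has size $\mu$, and $\mu^{\aleph_0} \leq \mu$, which is impossible.
  Therefore $\cf\mu > \omega$, and $\mu^{\aleph_0} = \mu\cdot\sup_{\mu' < \mu} (\mu')^{\aleph_0} = \mu$.
\end{proof}

\section{Stable theories}
\label{sec:Stable}

In this section $T$ is stable.
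We work in a monster model $\bar M$ and write $G_C = \Aut(\bar M/\acl^{eq}(C))$.
Automorphisms act on $\tS_n(\bar M)$ isometrically for every $d_\varphi$.

\subsection{Local character up to perturbation}

\begin{dfn}
  We let $\kappa = \kappa_\fp(T)$ be the least infinite cardinal with the following property.
  For all $n$, $A$, $p \in \tS_n(A)$ and $\eps > 0$ there are $C \subseteq A$ with $|C| < \kappa$, and $q \in \tS_n(A)$ which does not fork over $C$, such that $\partial(p,q) \leq \eps$.
\end{dfn}

By local character of forking, $\kappa \leq \tau^+$.
For a classical theory and the trivial perturbation system this is Shelah's $\kappa(T)$.

\begin{lem}
  \label{lem:Conjugates}
  Let $p \in \tS_n(A)$ and let $\hat p \in \tS_n(\bar M)$ be a non-forking extension.
  \begin{enumerate}
  \item For every $\varphi(x,y)$ and $\delta > 0$ there is a finite $B \subseteq A$ such that $d_\varphi(g\hat p,\hat p) \leq \delta$ for all $g \in G_B$.
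  \item Let $C \subseteq A$, and assume that $\partial(p,q) > \eps$ for every $q \in \tS_n(A)$ which does not fork over $C$.
    Then there are $\varphi \in \Delta_n$ and $g_i \in G_C$, $i < \omega$, such that $d_\varphi(g_i\hat p,g_j\hat p) > \eps$ for all $i \neq j$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $c$ be the canonical parameter of the $\varphi$-definition of $\hat p$, so that $d(gc,c) = d_\varphi(g\hat p,\hat p)$.
  Since $c \in \acl^{eq}(A)$, there is $k$ such that no $k$ conjugates of $c$ over $A$ are pairwise at distance $\geq \delta/2$.
  By compactness the same holds over some finite $B \subseteq A$.
  Let $g \in G_B$, and let $I$ be a Morley sequence in the strong type of $c$ over $B$, independent from $c,gc$ over $B$.
  Both $c{}^\frown I$ and $gc{}^\frown I$ are $B$-indiscernible.
  So both $c$ and $gc$ are within $\delta/2$ of the first term of $I$, proving the first item.

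  For the second, let $e$ enumerate a model containing $A$.
  For each $\varphi$ there is a definable predicate $\psi_\varphi$ such that $\varphi(x,b)^{\hat p} = \psi_\varphi(b,e)$ for all $b$.
  Choose $g_i \in G_C$, with $g_0$ the identity, such that $(g_ie)_{i<\omega}$ is a Morley sequence in the strong type of $e$ over $C$.
  The types $\tp(g_ie/\bar M)$ converge to the global non-forking extension $r(z)$ of that strong type.
  Therefore $g_i\hat p$ converges to the type $\hat q$ given by $\varphi(x,b)^{\hat q} = \psi_\varphi(b,z)^r$.
  Like $r$, the type $\hat q$ is $G_C$-invariant, so it does not fork over $C$ \cite[Corollary~2.3]{BY10}.

  By hypothesis and Lemma~\ref{lem:Lipschitz} there are $\varphi \in \Delta_n$ and $b$ in $A$ such that $|\varphi(x,b)^{\hat p} - \varphi(x,b)^{\hat q}| > \eps$.
  Then $d_\varphi(g_0\hat p,g_i\hat p) > \eps$ for large $i$.
  Finally,
  \begin{gather*}
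    d_\varphi(g_i\hat p,g_j\hat p) = \sup_y |\psi_\varphi(y,g_ie) - \psi_\varphi(y,g_je)|,
  \end{gather*}
  which by indiscernibility is the same for all $i \neq j$.
\end{proof}

\begin{prp}
  \label{prp:TreeLower}
  For every $\lambda \geq \tau$ we have $\tr_\kappa(\lambda) \leq f(\lambda)$.
\end{prp}
\begin{proof}
  Let $\sigma < \kappa$ be infinite and regular.
  There are $p \in \tS_n(A)$ and $\eps > 0$ such that the hypothesis of Lemma~\ref{lem:Conjugates}(ii) holds for every $C \subseteq A$ of size less than $\sigma$.
  Fix $\hat p$ as in that lemma.
  By induction on $\alpha < \sigma$, apply its second item to $C_\alpha = \bigcup_{\beta<\alpha} B_\beta$, obtaining $\varphi_\alpha$ and $(g_{\alpha,i})_{i<\omega}$.
  Then apply its first item to $\varphi_\alpha$ and $\eps/4$, obtaining a finite set $B_\alpha$.

  Let $F$ be a $(\lambda,\sigma)$-tree.
  Introduce tuples of variables $x_\eta$ for $\eta \in F$, and $y_{s,i,j}$ for every pair of distinct nodes $s{}^\frown i$, $s{}^\frown j$.
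  Consider all the conditions
  \begin{gather}
    \label{eq:TreeConditions}
    |\varphi_\alpha(x_\eta,y_{s,i,j}) - \varphi_\alpha(x_{\eta'},y_{s,i,j})| \geq \eps/2,
  \end{gather}
  where $s$ has length $\alpha$, $\eta$ extends $s{}^\frown i$ and $\eta'$ extends $s{}^\frown j$.
  We claim that they are consistent.

  A finite set of conditions involves a finite set $u$ of levels $\alpha$ and a finite set $F_0 \subseteq F$.
  Renaming the entries, we may assume that $\eta(\alpha) < \omega$ for $\eta \in F_0$ and $\alpha \in u$.
  If $s$ is an initial segment, proper or not, of a member of $F_0$, and $\alpha_0 < \dots < \alpha_{k-1}$ are the members of $u$ in its domain, let
  \begin{gather*}
    h_s = g_{\alpha_0,s(\alpha_0)} \circ \dots \circ g_{\alpha_{k-1},s(\alpha_{k-1})}.
  \end{gather*}
  Suppose that $s$ has length $\alpha \in u$ and that $\eta \in F_0$ extends $s{}^\frown i$.
  Then $h_\eta = h_s g_{\alpha,i} g$ with $g \in G_{C_{\alpha+1}} \subseteq G_{B_\alpha}$, so
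  \begin{gather*}
    d_{\varphi_\alpha}(h_\eta\hat p, h_sg_{\alpha,i}\hat p) \leq \eps/4.
  \end{gather*}
  Interpret $y_{s,i,j}$ as a tuple witnessing that $d_{\varphi_\alpha}(h_sg_{\alpha,i}\hat p,h_sg_{\alpha,j}\hat p) > \eps$.
  Interpret $x_\eta$ as a realisation of the restriction of $h_\eta\hat p$ to these finitely many tuples.
  This satisfies the given conditions, proving the claim.

  Now realise all of \eqref{eq:TreeConditions}.
  The tuples $y_{s,i,j}$ lie in a set of size at most $\lambda$.
  Since the $\varphi_\alpha$ are $\fp$-Lipschitz, the types of the $x_\eta$ over this set are pairwise at distance at least $\eps/2$.
  Thus $|F| \leq f(\lambda)$.
\end{proof}

\subsection{The stability function}

\begin{thm}
  \label{thm:Stable}
  Let $T$ be a stable theory in a language of any size, $\fp$ a perturbation system for $T$ and $\kappa = \kappa_\fp(T)$.
  Then for every $\lambda \geq \tau$:
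  \begin{gather*}
    f(\lambda) = f(\tau) + \tr_\kappa(\lambda).
  \end{gather*}
\end{thm}
\begin{proof}
  One inequality follows from Proposition~\ref{prp:TreeLower} and monotonicity.
  For the other let $|A| \leq \lambda$.
  Applying Theorem~\ref{thm:Cover} to each infinite cardinal $\theta < \kappa$, and adding the finite sets, we get a family $\cP \subseteq [A]^{\leq\tau}$, of size at most $\tr_\kappa(\lambda)$, such that every subset of $A$ of size less than $\kappa$ is contained in a member of $\cP$.
  For $P \in \cP$ let $X_P$ be the set of types in $\tS_n(A)$ which do not fork over $P$.
  By definition of $\kappa$, the union of the $X_P$ is $\partial$-dense.
  It remains to show that $\|X_P\| \leq f(\tau)$.

  Choose a model $M \supseteq P$ with a dense subset $A_P$ of size at most $\tau$.
  Every $q \in X_P$ has a global extension $\hat q$ which does not fork over $P$, and is therefore definable over $M$.
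  The uniform distance between two $M$-definable predicates can be computed in $M$, and hence in $A_P$.
  So for $q,q' \in X_P$ and every $\varphi$:
  \begin{gather*}
    d_\varphi(q,q') \leq d_\varphi(\hat q,\hat q') = d_\varphi(\hat q\rest_{A_P},\hat q'\rest_{A_P}).
  \end{gather*}
  By Lemma~\ref{lem:Lipschitz}, the map $q \mapsto \hat q\rest_{A_P}$ does not decrease $\partial$.
  Every $\eps$-separated subset of $X_P$ thus has size at most $f(\tau)$.
\end{proof}

A theory which is $\fp$-$\lambda$-stable for some $\lambda$ is stable \cite[Proposition~4.11]{BY08}, so the following describes the stability spectrum up to perturbation of every theory.

\begin{cor}
  \label{cor:Spectrum}
  A stable theory $T$ is $\fp$-$\lambda$-stable if and only if $\lambda \geq f(\tau)$ and $\lambda^{<\kappa_\fp(T)} = \lambda$.
  In particular, if $T$ is $\fp$-$\lambda$-stable for a single $\lambda < \lambda^{\aleph_0}$, then $\kappa_\fp(T) = \aleph_0$ and $T$ is $\fp$-$\mu$-stable for all $\mu \geq \min(\lambda,2^\tau)$.
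\end{cor}
\begin{proof}
  By Theorem~\ref{thm:Stable}, \eqref{eq:FixedPoint} and the bound $f(\tau) \leq 2^\tau$.
\end{proof}

The transfer theorem of \cite{BY08} is the case $\lambda = \tau = \aleph_0$.

\begin{exm}
  \begin{enumerate}
  \item The cardinal $\kappa_\fp(T)$ depends on $\fp$.
    By \cite{BB}, for probability algebras with a generic automorphism it is $\aleph_1$ when $\fp$ is trivial, and $\aleph_0$ when $\fp$ perturbs the automorphism.
  \item The constant term is needed.
    The classical theory of $\tau$ independent unary predicates, with trivial $\fp$, has $\kappa = \aleph_0$ and $f(\lambda) = 2^\tau + \lambda$.
  \item One cannot replace $\tr_\kappa(\lambda)$ with $\lambda^{<\kappa}$.
    Consider the classical theory of equivalence relations $E_\alpha$, $\alpha < \omega_1$, where each $E_\alpha$-class splits into infinitely many $E_\beta$-classes for $\beta > \alpha$, again with trivial $\fp$.
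    Here $\kappa = \aleph_2$.
    A non-realised $1$-type over $A$ is determined by a downward closed chain in the tree of classes which meet $A$, whence $f(\aleph_1) \leq \ded\aleph_1$.
    By Mitchell \cite{Mi}, it is consistent that $\ded\aleph_1 < 2^{\aleph_1} = \aleph_1^{<\kappa}$.
  \end{enumerate}
\end{exm}

\section{Unstable theories}
\label{sec:Unstable}

\subsection{Multi-orders}

The following notion is a metric version of Keisler's multiple orders \cite{Ke} and of the patterns which define Shelah's $\kappa_{\mathrm{ird}}$ \cite[III, \S7]{Sh90}.
It is essential that the gap $\eps$ be the same for all the formulae.

\begin{dfn}
  Let $\eps > 0$.
  A family $(\varphi_\alpha(x,y_\alpha),r_\alpha)_{\alpha<\theta}$ of formulae and real numbers is an \emph{$\eps$-multi-order of depth $\theta$} if for every linear order $I$ there are tuples $b_{\alpha,i}$, for $\alpha < \theta$ and $i \in I$, with the following property.
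  For every choice of initial segments $I_\alpha \subseteq I$, the conditions
  \begin{gather*}
    \varphi_\alpha(x,b_{\alpha,i}) \leq r_\alpha \quad (i \in I_\alpha), \qquad
    \varphi_\alpha(x,b_{\alpha,i}) \geq r_\alpha + \eps \quad (i \notin I_\alpha),
  \end{gather*}
  for all $\alpha < \theta$ together, are consistent.
\end{dfn}

By compactness it is enough to check this for finite $I$ and finite subfamilies.
The theory $T$ is unstable if and only if it has a multi-order of depth one.
It has the \emph{independence property} if there are $\varphi$, $r < s$ and $(b_k)_{k<\omega}$ such that every choice between $\varphi(x,b_k) \leq r$ and $\varphi(x,b_k) \geq s$, made for all $k$, is consistent.
Otherwise it is \emph{dependent}.

Suppose that in an $\eps$-multi-order infinitely many of the pairs $(\varphi_\alpha,r_\alpha)$ are uniformly within $\eps/8$ of a single pair $(\varphi,r)$.
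Taking $I$ to be a point, we see that $\varphi$ has the independence property.
Consequently a dependent theory has no multi-order of depth $\tau^+$, and no infinite multi-order whose formulae are all equal.

\begin{dfn}
  For dependent $T$, we let $\iota = \iota_\fp(T) \leq \tau^+$ be the least infinite cardinal such that for no $\eps > 0$ is there an $\eps$-multi-order of depth $\iota$ consisting of $\fp$-Lipschitz formulae.
\end{dfn}

We start with a real-valued form of the Erd\H{o}s-Makkai theorem \cite{EM}.
The proof is a topological variant of the extraction of an order from a tree, as in Hodges \cite{Ho}.

\begin{lem}
  \label{lem:Ladder}
  Let $\lambda$ be infinite, $|B| \leq \lambda$, and let $E \subseteq [0,1]^B$ be of size $\lambda^+$ and $\eps$-separated in the uniform metric.
  Then for every $m \geq 1$ there are $e_0,\ldots,e_m \in E$, $b_0,\ldots,b_{m-1} \in B$ and $r$ such that $e_i(b_j) \leq r$ for $j < i$ and $e_i(b_j) \geq r + \eps/3$ for $j \geq i$.
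\end{lem}
\begin{proof}
  Equip $E$ with the topology of pointwise convergence, which has weight at most $\lambda$.
  Removing all the open sets of size at most $\lambda$, we may assume that $E$ has no isolated points.
  For $U \subseteq E$ open and non-empty, and $B' \subseteq B$, call $(U,B')$ \emph{rich} if every non-empty open $V \subseteq U$ contains two functions which differ by more than $\eps$ somewhere in $B'$.
  Then $(E,B)$ is rich, and richness is preserved when $U$ shrinks.
  If $(U,B')$ is rich and $B'$ is split into finitely many parts, then $(V,B'')$ is rich for some $V \subseteq U$ and some part $B''$.
  Indeed, otherwise we could shrink $U$ once for each part and contradict richness.

  We construct a decreasing sequence of rich pairs $(U_j,B_j)$, starting with $(E,B)$.
  Given $(U_j,B_j)$, pick $e_j \in U_j$.
  Splitting $B_j$ according to the approximate value of $e_j$, we find $t_j \in (\eps/6)\bZ \cap [0,1]$ and a rich pair $(V,B_{j+1})$, with $V \subseteq U_j$ and $B_{j+1} \subseteq B_j$, such that $|e_j - t_j| \leq \eps/6$ on $B_{j+1}$.
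  By richness there are $b_j \in B_{j+1}$ and a sign $s_j = \pm1$ for which the open set
  \begin{gather*}
    U_{j+1} = \{ e \in V \colon s_j(e(b_j) - t_j) > \eps/2 \}
  \end{gather*}
  is non-empty.

  Passing to a subsequence, $t_j = t$ and $s_j = s$ are constant.
  Then $|e_i(b_j) - t| \leq \eps/6$ for $j \geq i$, and $s(e_i(b_j) - t) > \eps/2$ for $j < i$.
  If $s = -1$ take $r = t - \eps/2$.
  If $s = 1$ take $r = t + \eps/6$, and reverse the order of both $e_0,\ldots,e_m$ and $b_0,\ldots,b_{m-1}$.
\end{proof}

The next lemma plays the role which local character played for stable theories.
A \emph{window} on $\tS_n(A)$ is a pair $w = (\varphi_w(x,y),B_w)$ with $B_w \subseteq A^{|y|}$.
It defines a pseudometric
\begin{gather*}
  d_w(p,q) = \sup_{b \in B_w} |\varphi_w(x,b)^p - \varphi_w(x,b)^q|.
\end{gather*}

\begin{lem}
  \label{lem:Hull}
  Let $\lambda$ and $\theta \leq \lambda^+$ be infinite cardinals, $|A| \leq \lambda$, $X = \tS_n(A)$ and $\eps > 0$.
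  Let $W$ be a set of at most $\lambda$ windows on $X$, and let $D \subseteq X$ be $d_w$-dense for every $w \in W$.
  Assume that no $(\eps/12)$-multi-order of depth $\theta$ consists of formulae $\varphi_w$, $w \in W$.

  Then to each $C \in [D]^{<\theta}$ one can assign a set $H(C) \subseteq X$ of size at most $\lambda$, in such a way that for every $p \in X$ there is $C \in [D]^{<\theta}$ satisfying
  \begin{gather*}
    d_w(p,H(C)) < 2\eps \qquad \text{for all } w \in W.
  \end{gather*}
\end{lem}
\begin{proof}
  Let $\delta = \eps/12$ and $N_w(c) = \{p \in X \colon d_w(p,c) < \delta\}$.
  For $Z \subseteq X$ and a finite sequence $v$ in $W$ we define when $Z$ is \emph{$v$-large}, by induction on the length of $v$.
  For the empty sequence it means that $Z \neq \emptyset$.
  We say that $Z$ is $w{}^\frown v$-large if the set
  \begin{gather*}
    \{ c \in X \colon Z \cap N_w(c) \text{ is $v$-large} \}
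  \end{gather*}
  has a subset of size $\lambda^+$ which is $\eps$-separated for $d_w$.
  When this fails, we fix a maximal $\eps$-separated subset $K(Z,w,v)$ of the displayed set, so $|K(Z,w,v)| \leq \lambda$.
  Let $H(C)$ be the union of all the sets $K(Z,w,v)$ in which $Z$ is a finite intersection of sets $N_{w'}(c)$, with $w' \in W$ and $c \in C$ (the empty intersection being $X$).
  Then $|H(C)| \leq \lambda$.

  Suppose that the conclusion fails for $p$.
  By induction on $\alpha < \theta$, letting $C_\alpha = \{c_\beta \colon \beta < \alpha\}$, choose $w_\alpha \in W$ with $d_{w_\alpha}(p,H(C_\alpha)) \geq 2\eps$, and then $c_\alpha \in D$ with $p \in N_{w_\alpha}(c_\alpha)$.

  We first claim that $X$ is $(w_{\alpha_0},\ldots,w_{\alpha_{k-1}})$-large whenever $\alpha_0 < \dots < \alpha_{k-1}$.
  Let $Z_l = \bigcap_{i<l} N_{w_{\alpha_i}}(c_{\alpha_i})$ and $v_l = (w_{\alpha_l},\ldots,w_{\alpha_{k-1}})$.
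  We show that $Z_l$ is $v_l$-large by descending induction.
  For $l = k$ this holds since $p \in Z_k$.
  If $Z_{l+1}$ is $v_{l+1}$-large and $Z_l$ is not $v_l$-large, then by maximality $c_{\alpha_l}$ is within $\eps$, for $d_{w_{\alpha_l}}$, of $K(Z_l,w_{\alpha_l},v_{l+1}) \subseteq H(C_{\alpha_l})$.
  Then $p$ is within $\eps + \delta$ of this set, contradicting the choice of $w_{\alpha_l}$.

  Let $R = \delta\bZ \cap [0,1]$.
  Our second claim is that if $Z$ is $(w'_0,\ldots,w'_{k-1})$-large and $m \geq 1$, then there are $r_l \in R$ and $b_{l,j} \in B_{w'_l}$, for $l < k$ and $j < m$, such that for every $\eta \in \{0,\ldots,m\}^k$ some type in $Z$ satisfies
  \begin{gather*}
    \varphi_{w'_l}(x,b_{l,j}) \leq r_l \quad (j < \eta(l)), \qquad
    \varphi_{w'_l}(x,b_{l,j}) \geq r_l + \delta \quad (j \geq \eta(l)).
  \end{gather*}
  For $k = 0$ this just says that $Z \neq \emptyset$.
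  For $k > 0$, take $\lambda^+$ points $c$ witnessing that $Z$ is large, and apply the induction hypothesis to each $Z \cap N_{w'_0}(c)$.
  There are at most $\lambda$ possibilities for the resulting data $(r_l,b_{l,j})_{l \geq 1,\, j<m}$, so we may assume that they do not depend on $c$.
  Apply Lemma~\ref{lem:Ladder} to the functions $b \mapsto \varphi_{w'_0}(x,b)^c$ on $B_{w_0'}$, obtaining points $c^0,\ldots,c^m$, tuples $b_{0,j}$ and a number $r$.
  On $N_{w'_0}(c^i)$, the value of $\varphi_{w'_0}(x,b_{0,j})$ is at most $r + \delta$ if $j < i$ and at least $r + 3\delta$ if $j \geq i$.
  Choose $r_0 \in R \cap [r+\delta,r+2\delta]$.
  Given $\eta$, the required type is found in $Z \cap N_{w'_0}(c^{\eta(0)})$.

  By the two claims, for every finite $u \subseteq \theta$ and every $m$ there is $(r_\alpha) \in R^\theta$ such that $(\varphi_{w_\alpha},r_\alpha)_{\alpha \in u}$ satisfies the definition of a $\delta$-multi-order for orders of size $m$.
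  The set of such $(r_\alpha)$ is closed in the compact space $R^\theta$, and decreases as $u$ and $m$ increase.
  A point of the intersection gives a $\delta$-multi-order of depth $\theta$, contrary to our assumption.
\end{proof}

\subsection{Counting types}

For infinite $\lambda$, define the \emph{local} stability function, which does not depend on $\fp$, by
\begin{gather*}
  \ell(\lambda) = \lambda + \sup\bigl\{ \|(\tS_{|x|}(A),d_\varphi)\| \colon \varphi(x,y) \text{ a formula},\ |A| \leq \lambda \bigr\}.
\end{gather*}
We shall use the fact that for $1 \leq \theta \leq \lambda$,
\begin{gather}
  \label{eq:DedPower}
  (\ded\lambda)^\theta = \sup\{ \cut(I)^\theta \colon |I| \leq \lambda \}.
\end{gather}
Indeed, if $\cf(\ded\lambda) \leq \lambda$ then $\ded\lambda$ is attained by a sum of linear orders, and otherwise every map $\theta \to \ded\lambda$ is bounded.

\begin{prp}
  \label{prp:Local}
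  Let $T$ be dependent and $\lambda$ infinite.
  Assume either that $T$ is classical, or that
  \begin{gather}
    \label{eq:Star}
    \nu^{\aleph_0} \leq \lambda \quad \text{for every infinite } \nu < \lambda. \tag{$*$}
  \end{gather}
  Then $\ell(\lambda) \leq \ded\lambda$.
\end{prp}
\begin{proof}
  A classical dependent formula has at most $\ded\lambda$ types over a set of size $\lambda$ \cite[II, \S4]{Sh90}.
  In a classical theory every real-valued formula is a uniform limit of finite linear combinations of classical ones, which settles that case.

  Now assume \eqref{eq:Star}, and let $\mu = \ded\lambda$.
  Fix $\varphi(x,y)$, with $|x| = n$ and $|y| = m$, and $A$ of size at most $\lambda$.
  For $B \subseteq A^m$ and $p \in \tS_n(A)$ let $p_B$ be the function $b \mapsto \varphi(x,b)^p$ on $B$, and let $E_B$ be the set of all these functions.
  Since $T$ is dependent, Lemma~\ref{lem:Hull} applies with $\theta = \aleph_0$ to windows of the form $(\varphi,B)$.

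  Suppose first that $\lambda^{\aleph_0} = \lambda$.
  If $I$ is an infinite order of size at most $\lambda$, then a non-principal ultrapower $I^\omega/U$ has size at most $\lambda$ and at least $\cut(I)^{\aleph_0}$ initial segments.
  So $\mu^{\aleph_0} = \mu$ by \eqref{eq:DedPower} (compare \cite[Section~6]{CKS}).
  We show that $|E_B| \leq \mu$ by induction on $|B|$.
  For finite $B$ we have $|E_B| \leq 2^{\aleph_0} \leq \mu$.

  An infinite $B$ is the increasing union of smaller sets $B_\alpha$, $\alpha < \sigma$, where $\sigma = \cf|B|$.
  By the induction hypothesis some set $D$ of size at most $\mu$ is dense for all the windows $(\varphi,B_\alpha)$.
  Let $H_k$ be the map given by Lemma~\ref{lem:Hull} for $\eps = 2^{-k}$.
  To each $p$ the lemma associates a sequence $(C_k)_{k<\omega}$ of finite subsets of $D$, and there are at most $\mu^{\aleph_0} = \mu$ such sequences.
  Fix one, and let $H = \bigcup_k H_k(C_k)$.
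  If $p$ is associated with this sequence, then each $p_{B_\alpha}$ lies in the uniform closure of $\{c_{B_\alpha} \colon c \in H\}$, a set of size at most $\lambda^{\aleph_0} = \lambda$.
  The corresponding sequences $(p_{B_\alpha})_{\alpha<\sigma}$ therefore form a $(\lambda,\sigma)$-tree, and there are at most $\mu$ of them.
  Thus $|E_B| \leq \mu$.

  Suppose now that $\lambda^{\aleph_0} > \lambda$, so $\cf\lambda = \omega$ by \eqref{eq:Star}.
  If $\lambda = \aleph_0$ then $\ell(\lambda) \leq 2^{\aleph_0} = \mu$.
  Otherwise write $A = \bigcup_{k<\omega} A_k$, an increasing union, with $|A_k| \leq \nu_k$ for some infinite $\nu_k < \lambda$.
  By the previous case, $|E_{A_k^m}| \leq \ded(\nu_k^{\aleph_0}) \leq \mu$.
  Given $\eps > 0$, apply Lemma~\ref{lem:Hull} to the windows $w_k = (\varphi,A_k^m)$, with $|D| \leq \mu$.
  For each $p$ there are a finite $C \subseteq D$ and a sequence $(c_k)$ in $H(C)$ with $d_{w_k}(p,c_k) < 2\eps$ for all $k$.
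  Two types sharing the same sequence are within $4\eps$ of one another for $d_\varphi$, and there are at most $\mu\cdot\lambda^{\aleph_0} = \mu$ sequences.
\end{proof}

\begin{thm}
  \label{thm:Unstable}
  Let $T$ be an unstable theory in a language of any size, $\fp$ a perturbation system for $T$ and $\lambda \geq \tau$.
  \begin{enumerate}
  \item If $T$ has the independence property then $f(\lambda) = 2^\lambda$.
  \item If $T$ is dependent and $\iota = \iota_\fp(T)$ then
    \begin{gather*}
      f(\tau) + (\ded\lambda)^{<\iota} \leq f(\lambda) \leq f(\tau) + \ell(\lambda)^{<\iota}.
    \end{gather*}
    If in addition $T$ is classical, or $\lambda$ satisfies \eqref{eq:Star}, then
    \begin{gather*}
      f(\lambda) = f(\tau) + (\ded\lambda)^{<\iota}.
    \end{gather*}
  \end{enumerate}
\end{thm}
\begin{proof}
  By Lemma~\ref{lem:Lipschitz}(ii) we have $\ell(\lambda) \leq f(\lambda) \leq 2^\lambda$.
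  The independence property gives $\ell(\lambda) = 2^\lambda$ by compactness, whence the first item.

  Assume that $T$ is dependent.
  A multi-order of depth one shows that $\ded\lambda \leq \ell(\lambda) \leq f(\lambda)$.
  If $\theta < \iota$ is infinite then $\theta \leq \tau$, and there is an $\eps$-multi-order of depth $\theta$ consisting of $\fp$-Lipschitz formulae.
  For $|I| \leq \lambda$ it yields $\cut(I)^\theta$ types over a set of size at most $\lambda$, pairwise at distance at least $\eps$.
  The lower bound now follows from \eqref{eq:DedPower}.

  For the upper bound fix $|A| \leq \lambda$ and $\eps > 0$.
  Apply Lemma~\ref{lem:Hull}, with $\theta = \iota$, to the windows $(\varphi,A^{|y|})$ for $\varphi(x,y) \in \Delta_n$, and to a set $D$ of size at most $\ell(\lambda)$.
  For each $C \in [D]^{<\iota}$, Theorem~\ref{thm:Cover} provides a cofinal family in $[H(C)]^{\leq\tau}$ of size at most $\ded\lambda$.
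  Let $\cP$ be the union of these families, so $|\cP| \leq \ell(\lambda)^{<\iota}$.
  Since $|\Delta_n| \leq \tau$, the space $\tS_n(A)$ is covered by the sets
  \begin{gather*}
    X_P = \{ p \colon d_\varphi(p,P) < 2\eps \text{ for all } \varphi \in \Delta_n \}, \qquad P \in \cP.
  \end{gather*}
  Given $P$, choose $A_P \subseteq A$ of size at most $\tau$ such that restriction to $A_P$ preserves $d_\varphi(c,c')$ for all $c,c' \in P$ and $\varphi \in \Delta_n$.
  Let $p,q \in X_P$ and $\varphi \in \Delta_n$, and choose $c,c' \in P$ within $2\eps$ of $p,q$, respectively, for $d_\varphi$.
  Then
  \begin{gather*}
    d_\varphi(p,q)
    \leq 4\eps + d_\varphi(c\rest_{A_P},c'\rest_{A_P})
    \leq 8\eps + d_\varphi(p\rest_{A_P},q\rest_{A_P}).
  \end{gather*}
  Taking suprema, $\partial(p,q) \leq 8\eps + \partial(p\rest_{A_P},q\rest_{A_P})$.
  A $9\eps$-separated subset of $X_P$ therefore has size at most $f(\tau)$, and a $9\eps$-separated subset of $\tS_n(A)$ has size at most $f(\tau) + \ell(\lambda)^{<\iota}$.

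  The last assertion follows from Proposition~\ref{prp:Local}.
\end{proof}

Theorems~\ref{thm:Stable} and~\ref{thm:Unstable} determine the stability function of every classical theory, at all $\lambda \geq \tau$, from its value at $\tau$ and a single further cardinal.
For countable languages they take the following form.

\begin{cor}
  Let $T$ be a countable continuous theory and $\fp$ a perturbation system for $T$.
  \begin{enumerate}
  \item If $T$ is stable then $f$ is one of the functions $\lambda$, $\lambda + 2^{\aleph_0}$, $\lambda^{\aleph_0}$.
  \item If $T$ is dependent and unstable then $f$ agrees with one of the functions $\ded\lambda$, $(\ded\lambda)^{\aleph_0}$ on all cardinals satisfying \eqref{eq:Star}.
  \item If $T$ has the independence property then $f(\lambda) = 2^\lambda$.
  \end{enumerate}
\end{cor}
\begin{proof}
  Each of $\kappa$ and $\iota$ is either $\aleph_0$ or $\aleph_1$, and $f(\aleph_0)$ is either $\aleph_0$ or $2^{\aleph_0}$ by Proposition~\ref{prp:CB}.
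\end{proof}

Condition \eqref{eq:Star} holds for $\lambda = \aleph_0$ and whenever $\lambda = \lambda^{\aleph_0}$.
Under the Singular Cardinal Hypothesis it holds for all $\lambda \geq 2^{\aleph_0}$.
If moreover $2^{\aleph_0} = \aleph_1$, then Keisler's list \eqref{eq:Six} is complete for countable continuous theories up to perturbation.
At a cardinal where \eqref{eq:Star} fails, Proposition~\ref{prp:Local} only gives $\ell(\lambda) \leq \ded(\lambda^{\aleph_0})$ for a dependent continuous theory.
By Theorem~\ref{thm:Unstable}, the restriction could be removed given a positive answer to the following question, which concerns a single formula and involves no perturbations.

\begin{qst}
  Does every dependent continuous theory satisfy $\ell(\lambda) \leq \ded\lambda$ for all infinite $\lambda$?
\end{qst}

\end{document}
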